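\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\N}{\mathbf N}
\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the central value formula over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xue's formula for the central value of the
$L$-function of a Hilbert newform twisted by a unitary Hecke character of a
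CM field. Only the Rankin--Selberg integral of the newform is computed; the
quasi-newform is recognized by the support of its Fourier coefficients.
Primes ramified in the CM field need no separate treatment, and Schur
orthogonality gives the archimedean constant in both signatures at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
\cite{Xue}. Let $F$ be a totally real field of degree $d$, and let $\pi$ be
the cuspidal representation of $PGL_2(\BA)$ generated by a Hilbert newform of
level $N$ and weight $(2k_v)_{v|\infty}$. Let $K/F$ be a CM extension with
quadratic character $\omega$, and let $\chi$ be a character of
$[T]=K^\times\BA^\times\bs\BA_K^\times$ of conductor $c$. For $v|\infty$ we
identify $K_v$ with $\BC$ so that $\chi_v(z)=(z/\bar z)^{r_v}$ with $r_v\ge0$.

\medskip
{\bf Assumption.} The ideals $N$, $c$ and $d_{K/F}$ are pairwise coprime.
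\medskip

Let $\Sigma_1$ be the set of real places with $r_v<k_v$, and $\Sigma_2$ the set
of the other real places. Put
$$\Sigma=\Sigma_1\cup\{v\text{ finite and inert in }K:\ v(N)\text{ is odd}\},$$
and suppose that $|\Sigma|$ is even. Let $B\supset K$ be the quaternion algebra
with ramification set $\Sigma$, and $\pi^B$ the Jacquet--Langlands transfer
of $\pi$. Here is the formula in brief; the full statement is
Theorem~\ref{main}.

\begin{thm}
Let $\varphi^*\in\pi$ be the quasi-newform and $\varphi^B\in\pi^B$ the toric
newform of Section~\ref{vectors}. Then, with an explicit constant $C>0$,
$$L(1/2,\pi\times\pi_\chi)=C\,
\frac{(\varphi^*,\varphi^*)}{(\varphi^B,\varphi^B)}
\left|\int_{[T]}\varphi^B(t)\chi(t)^{-1}dt\right|^2.$$
\end{thm}

This covers every case in which the two forms of \cite{Xue} are defined, with
no condition at $2$. The measures prescribed in \cite{Xue} are not quite
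consistent, and fixing them introduces a factor depending only on $K/F$.
Both points are explained in Remark~\ref{compare}.

Formulas of this kind go back to Waldspurger \cite{Wal}, Gross \cite{Gross} and
Zhang \cite{Zhang}. Xue's proof adapts that of Popa \cite{Popa}. Later explicit
formulas \cite{MW,CST} specialize a general period formula. The route of
\cite{CST}, for instance, needs Waldspurger's theorem, whose proof requires the
exact factorization of the Shimizu lift (see \cite[Chapter 2]{YZZ}), then the
formula for a Petersson norm as an adjoint $L$-value, and then the local toric
integrals. We use none of these. Besides the basic theory of $GL_2$ and the
definition of $\varphi^B$, we quote two results, both also quoted in
\cite{Xue}: the Siegel--Weil formula for a binary form, and the qualitative
form of Shimizu's theorem.

As in \cite{Wal,Popa,Xue}, we compute the double toric period of a theta lift
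in two ways. Three things make the computation short.
\begin{enumerate}
\item We lift the newform instead of $\varphi^*$. The lift back to $GL_2$ has
Fourier coefficients supported away from $c$, which forces it to be a multiple
of $\varphi^*$. So no integral of an oldform is needed, nor the local
functional equations and auxiliary Eisenstein series used for them in
\cite{Xue}.
\item We unfold with a single Schwartz function on $B$. A prime dividing
$d_{K/F}$ then behaves like any good prime, and the results that \cite{Xue}
takes from \cite{Popa} are not needed.
\item Each side has an archimedean integral, and we evaluate neither. Their
ratio is given by a formal degree. This replaces Barnes' lemma and the two
computations with Legendre and Jacobi polynomials in \cite{Xue}.
\end{enumerate}
Several devices are borrowed. The Schwartz function is Xue's, and the unfolding
is Waldspurger's, as presented in \cite{YZZ}. Using newness to discard terms of
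lower level is due to Zhang, and finding a lift from its adjoint to Watson
\cite{Watson}; both appear in \cite{Xue}. Point (3) is an elementary instance
of the relation between theta lifts, discrete series and formal degrees studied
in \cite{RS,GI}.

\subsection{Notations}\label{notations}
We write $\N$ for the reduced norm, $B^1$ for its kernel, and $B=K\oplus Kj$ for
the orthogonal decomposition. For an algebraic group $H$ we put
$[H]=H(F)\bs H(\BA)$. Global $L$-functions are complete, $L_f$ is the finite
part, and $G_2(s)=2(2\pi)^{-s}\Gamma(s)$. At a finite place, $\CO$, $\varpi$
and $q$ have their usual meanings. Put
$$\bt(a)=\diag(a,1),\qquad \bd(a)=\diag(1,a),\qquad \bm(a)=\diag(a,a^{-1}).$$
Let $\bn(\beta)$ and $\bn^-(\beta)$ be the upper and lower unipotent matrices,
and $P$ the upper triangular subgroup of $SL_2$.

Let $\psi$ be the standard character of $F\bs\BA$, so that
$\psi_v(x)=e^{2\pi ix}$ for $v|\infty$, and let $\delta$ be a finite idele
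generating the different. By $U_0(\mathfrak a)$ we mean
$\bt(\delta)^{-1}U'\bt(\delta)$, where $U'\subset GL_2(\widehat\CO_F)$ is the
usual group with lower left entry divisible by $\mathfrak a$. In local
arguments, conjugation by $\bt(\delta)$ lets us assume that $\psi_v$ is
unramified and $\delta_v=1$. We put
$\mu(\mathfrak a)=[U_0(1):U_0(\mathfrak a)]^{-1}$ and
$U=\prod_vU_v=SO(2)^d\,(U_0(1)\cap SL_2(\BA_f))$.

Measures are as follows. The groups $F\bs\BA$, $U_v$, $\CO_v^\times$ and
$\CO_{K,v}^\times$ have volume $1$. At a real place $d^\times a=da/|a|$, and
$d^\times z=\frac{da}a\frac{d\alpha}{2\pi}$ for $z=\sqrt a\,e^{i\alpha}$.
On $[T]$ we take the quotient measure $dt=d^\times z/d^\times a$. The class
number formulas for $K$ and $F$ give
\begin{equation}\label{volT}
\vol[T]=2(2\pi)^{-d}|d_K/d_F|^{1/2}L_f(1,\omega).
\end{equation}
On $SL_2(\BA)$ we take $dg=|a|^{-2}d\beta\,d^\times a\,d\kappa$ for
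$g=\bn(\beta)\bm(a)\kappa$, $\kappa\in U$. For $v|\infty$ write
$$B_v=\BC\oplus\BC j_v,\qquad \N(u+wj_v)=|u|^2+\varepsilon|w|^2,$$
where $\varepsilon=1$ on $\Sigma_1$ and $\varepsilon=-1$ on $\Sigma_2$. On
$B_v^1$ we take $d(|w|^2)\frac{d\arg u}{2\pi}\frac{d\arg w}{2\pi}$, and on
$B^1_{\BA_f}$ any Haar measure $\mu$. Petersson products are normalized by
$\vol[PGL_2]=\vol[SL_2]$ and $\vol[PB^\times]=\vol[B^1]$.

\section{Preliminaries}

\subsection{Weil representations and theta kernels}
Let $V$ be $K$, $Kj$ or $B$, with the form $\N$. Let $\omega_V$ be $\omega$ in
the first two cases and $1$ in the last. The Weil representation $\rho$ of
$SL_2$ on the Schwartz space $S(V)$, local or adelic, satisfies
\begin{gather*}
\rho(\bn(\beta))\phi(x)=\psi(\beta\N x)\phi(x),\qquad
\rho(\bm(a))\phi(x)=\omega_V(a)|a|^{\dim V/2}\phi(ax),\\
(\rho(\bn^-(\beta))\phi)^\wedge(\xi)=\psi(-\beta\N\xi)\hat\phi(\xi).
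\end{gather*}
The representation for $B$ is the tensor product of those for $K$ and $Kj$. It
extends to the triples $(g;x,y)\in GL_2(\BA)\times(B_\BA^\times)^2$ with
$\det g=\N(xy^{-1})$ by
$$\rho(\bd(\nu)g_1;x,y)\phi(b)=|\nu|^{-1}(\rho(g_1)\phi)(x^{-1}by),
\qquad g_1\in SL_2(\BA).$$
Triples of scalars act trivially. The kernel
$\theta(g;x,y)=\sum_{b\in B}\rho(g;x,y)\phi(b)$ is left invariant under
rational triples and has moderate growth. For a cusp form $\varphi'$ on $PGL_2$
put
$$\theta_{\varphi'}(x,y)=\int_{[SL_2]}\theta(g_1g;x,y)
\overline{\varphi'(g_1g)}\,dg_1,\qquad \det g=\N(xy^{-1}).$$

We now state the two quoted results. The archimedean components of all Schwartz
functions are polynomials times the standard Gaussian.

\medskip
{\bf Shimizu's theorem} (\cite[Theorem 1]{Shimizu}; see \cite{Wal} and
\cite[\S5]{HK} for accounts that include $B=M_2(F)$). {\it If $\varphi'$ lies
in a cuspidal representation $\pi'$ of $PGL_2(\BA)$, then
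$\theta_{\varphi'}\in\pi'^B\otimes\overline{\pi'^B}$. Here $\pi'^B=0$ if $\pi'$
has no transfer to $B^\times$.}

\medskip
{\bf The Siegel--Weil formula} (\cite{KR}, \cite[Chapter 2]{YZZ}). {\it Let $H$
be a positive smooth function on $SL_2(\BA)/SO(2)^d$ with
$H(\bn(\beta)\bm(a)g)=|a|^2H(g)$, and let $\phi_2\in S(\BA_Kj)$. The Eisenstein
series
$$E(s,g)=\sum_{\gamma\in P(F)\bs SL_2(F)}H(\gamma g)^s\rho(\gamma g)\phi_2(0)$$
continues meromorphically, is holomorphic at $s=0$, and}
$$\int_{[T]}\sum_{b\in Kj}\rho(g)\phi_2(t^{-1}bt)\,dt=\tfrac12\vol[T]\,E(0,g).$$
Here conjugation identifies $K^\times/F^\times$ with $SO(Kj)$.

\subsection{Special vectors}\label{vectors}
Let $\varphi(g)=\sum_{\xi\in F^\times}W(\bt(\xi)g)$ be the newform in $\pi$,
with $W=\prod W_v$. For finite $v$, $W_v$ is fixed by $U_0(N)_v$ and
$W_v(1)=1$. For real $v$, it has weight $2k_v$ and
$W_v(\bt(a))=2a^{k_v}e^{-2\pi a}$ for $a>0$.

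By \cite{Cas}, the forms in $\pi$ of this weight and of level $U_0(Nc^2)$ have
the basis $\varphi_a(g)=\varphi(g\bt(a^{-1}))$, where $a$ runs over finite
ideles generating the divisors of $c^2$. The {\it quasi-newform} $\varphi^*$ is
the projection of $\varphi$ to the line in this space orthogonal to all
$\varphi_a$ with $a\ne1$. The Whittaker functions of those $\varphi_a$ vanish
on $\bt(F_\infty^\times)$, so
\begin{equation}\label{quasi}
(\varphi^*,\varphi)=(\varphi^*,\varphi^*),\qquad
W_{\varphi^*}=W\ \text{ on }\bt(F_\infty^\times).
\end{equation}

We next choose local orders $R_v$ and the function $\phi=\prod\phi_v$.

\medskip
{\bf Nonarchimedean case.} Let $n=v(Nc^2)$. If $n=0$, let $R_v$ be a maximal
order containing $\CO_{K,v}$, equal for almost all $v$ to the completion of a
fixed global order. If $n>0$, then $K_v/F_v$ is unramified, and by the
definition of $\Sigma$ there is $j_v\in K_vj$ with $v(\N j_v)=n$. Put
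$R_v=\CO_{K,v}\oplus\CO_{K,v}j_v$. For $v|c$ the rule
$u+wj_v\mapsto\chi_v(u)$ is a character of $R_v^\times$. The product of these
is a character $\chi$ of $\widehat R^\times=\prod R_v^\times$. We set
$$\phi_v=1_{R_v}\quad(v\nmid c),\qquad
\phi_v=\chi^{-1}1_{R_v^\times}\quad(v|c).$$

For $n>0$ we have $\phi_v=\phi_1\otimes\phi_2$, where $\phi_2=1_{\CO_{K,v}j_v}$,
and $\phi_1$ is $1_{\CO_{K,v}}$ if $v|N$ and $\chi_v^{-1}1_{\CO_{K,v}^\times}$
if $v|c$. The transform $\hat\phi_2$ is a multiple of the characteristic
function of $\varpi^{-n}\CO_{K,v}j_v$. If $v|N$ then $\hat\phi_1=\phi_1$. By
the vanishing of Gauss sums,
\begin{equation}\label{gauss}
\operatorname{supp}\hat\phi_1\subset\varpi^{-n/2}\CO_{K,v}^\times
\qquad\text{if }v|c.
\end{equation}
Thus, for every $n\ge0$, we have $v(\N x)\ge0$ on the support of $\phi_v$ and
$v(\N\xi)\ge-n$ on that of $\hat\phi_v$. Let
$J_i=SL_2(F_v)\cap U_0(\varpi^i)_v$. Since $J_n$ is generated by $\bn(\CO)$,
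$\bm(\CO^\times)$ and $\bn^-(\varpi^n\CO)$, it fixes $\phi_v$. For the same
reason $J_n$ fixes $\phi_2$, and $J_0$ fixes $\phi_1$ when $v|N$.

\medskip
{\bf Archimedean case.} Drop $v$ from $k_v$ and $r_v$. By the definition of
$\Sigma_1$, there is an integer $l\ge0$ with $2k=(2r+1)+\varepsilon(2l+1)$. Put
$$\phi_v(u+wj_v)=\bar u^{2r}p_l(4\pi|w|^2)e^{-2\pi(|u|^2+|w|^2)},$$
where $p_l$ is the polynomial with $p_l(0)=1$ and $xp_l''+(1-x)p_l'+lp_l=0$.
Let $\Delta=4(\partial_u\partial_{\bar u}+\varepsilon\partial_w\partial_{\bar w})$.
The infinitesimal generator of $SO(2)$ acts in $\rho$ by
$i(2\pi\N-\Delta/8\pi)$. The factors of $\phi_v$ in $u$ and in $w$ have weights
$2r+1$ and $\varepsilon(2l+1)$, the latter by the equation for $p_l$. So
$\phi_v$ has weight $2k$, that is,
\begin{equation}\label{weight}
\Delta\phi_v=(16\pi^2\N-16\pi k)\phi_v.
\end{equation}

\medskip
Let $Q=\widehat R^\times\prod_{v|\infty}K_v^1$, with its character $\chi$. Then
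\begin{equation}\label{equiv}
\phi(x^{-1}by)=\chi(x)\chi(y)^{-1}\phi(b)\qquad(x,y\in Q).
\end{equation}
The vectors of $\pi^B$ on which $Q$ acts by $\chi$ form a line. At the finite
places this is \cite[Theorem 2.4.3]{Zhang}, and at a real place the weight
$2r_v$ occurs once in $\pi_v^B$. As in \cite{Xue}, the {\it toric newform}
$\varphi^B$ is a generator of this line. The formula does not depend on its
scaling, so in the proofs we take $(\varphi^B,\varphi^B)=1$.

\section{Rankin--Selberg convolution}

The double toric period of $\theta_\varphi$ will unfold to the product of
$$Z_v(s)=\int_{K_v^\times}\int_{U_v}\rho(\kappa)\phi_v(z)\,
\overline{W_v(\bt(\N z)\kappa)}\,\chi_v(z)|\N z|^s\,d\kappa\,d^\times z.$$
We treat these local integrals first.

\subsection{Non-archimedean case}

\begin{lem}\label{new}
If $n=v(Nc^2)>0$, then for $z\in K_v$ and $g\in GL_2(F_v)$,
$$\int_{J_0}\rho(\kappa)\phi_v(z)\overline{W_v(g\kappa)}\,d\kappa
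=\frac{\vol J_n}{L(1,\omega_v)}\,\phi_v(z)\overline{W_v(g)}.$$
\end{lem}

\begin{proof}
We have $\rho(\kappa)\phi_v(z)=f(\kappa)\,\rho(\kappa)\phi_1(z)$ with
$f(\kappa)=\rho(\kappa)\phi_2(0)$. The function $f$ equals $1$ on $J_n$, and
is bi-invariant under $P(\CO)$. For $i<n$, every double coset of $P(\CO)$ in
$J_i\smallsetminus J_{i+1}$ contains some $\bn^-(\beta)$ with $v(\beta)=i$. By
Fourier inversion, $f(\bn^-(\beta))$ is the mean $S_m$ of
$\psi(u\varpi^{-m}\N\xi)$ over $\xi\in\CO_{K,v}$, where $m=n-i$ and $u$ is a
unit.

If $v$ splits, then $S_m=q^{-m}$. If $v$ is inert, separating units from
non-units gives $S_1=-q^{-1}$, and $S_m=q^{-2}S_{m-2}$ for $m\ge2$. In both
cases $S_m=(\omega(\varpi)/q)^m$. Hence
$$f=\sum_{i=0}^nf_i1_{J_i}\quad\text{with}\quad
f_n=1-\omega(\varpi)/q=L(1,\omega_v)^{-1}.$$

The term $i=n$ gives the stated value. The other terms vanish, because one of
$\phi_1$ and $W_v$ is fixed by $J_{n-1}$ and the other has average zero over
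$J_{n-1}$. Indeed, if $v|N$, then $\phi_1$ is fixed, and the average of $W_v$
has level smaller than the conductor of $\pi_v$. If $v|c$, then $W_v$ is fixed,
and by \eqref{gauss} the average of $\phi_1$ over $\bn^-(\varpi^{n-1}\CO)$ is
already zero.
\end{proof}

\begin{prop}\label{finite}
For every finite $v$ and $\Re s\gg0$,
$$Z_v(s)=\vol(J_n)\,L(s+\tfrac12,\pi_v\times\pi_{\chi,v})\cdot
\begin{cases}L(2s+1,\omega_v)^{-1}&\text{if }n=0,\\
L(1,\omega_v)^{-1}&\text{if }n>0.\end{cases}$$
\end{prop}

\begin{proof}
The integrand is constant in $\kappa$ if $n=0$, and Lemma~\ref{new} applies if
$n>0$. To compute the remaining integral over $z$, write
\begin{align*}
L(s,\pi_v)&=\prod_{i=1}^2(1-\alpha_iq^{-s})^{-1}=\sum_m a_mq^{-ms},\\
L(s,\chi_v)&=\prod_{i=1}^2(1-\beta_iq^{-s})^{-1}=\sum_m b_mq^{-ms},
\end{align*}
where some parameters may be zero. Then $W_v(\bt(\varpi^m))=q^{-m/2}a_m$ is
real, and the integral of $\phi_v\chi_v$ over $\{z:v(\N z)=m\}$ is $b_m$. With
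$X=q^{-s-1/2}$, the integral over $z$ is therefore
$$\sum_{m\ge0}a_mb_mX^m=
\frac{1-\alpha_1\alpha_2\beta_1\beta_2X^2}{\prod_{i,i'}(1-\alpha_i\beta_{i'}X)}.$$
One of $\pi_v$ and $\pi_{\chi,v}$ is unramified, so the denominator is
$L(s+\frac12,\pi_v\times\pi_{\chi,v})^{-1}$. The numerator is $1$ if $n>0$. If
$n=0$ it is $L(2s+1,\omega_v)^{-1}$, since $\alpha_1\alpha_2=1$ and
$\beta_1\beta_2=1,-1,0$ for $v$ split, inert, ramified respectively.
\end{proof}

\subsection{Archimedean case}
Let $v$ be real, let $e\in\pi_v^B$ be a unit vector on which $K_v^\times$ acts
by $\chi_v$, and put $\eta_v(b)=(\pi_v^B(b)e,e)$. Under $B_v^1$ the vector $e$
generates $\operatorname{Sym}^{2k-2}$ if $\varepsilon=1$, and a discrete series
of weight $\pm2k$ if $\varepsilon=-1$. By Schur orthogonality, the diagonal
coefficients of all unit vectors in this representation have the same
$L^2$-norm. For a vector of extreme weight the coefficient has modulus
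$|u|^{2k-2}$, respectively $|u|^{-2k}$. So in both cases
\begin{equation}\label{schur}
\int_{B_v^1}|\eta_v|^2db=\int_0^1(1-x)^{2k-2}dx
=\int_0^\infty(1+x)^{-2k}dx=\frac1{2k-1}.
\end{equation}

\begin{prop}\label{arch}
The integral $Z_v(s)$ converges for $\Re s>-1$, we have $Z_v(0)>0$, and
$$\int_0^\infty\int_{B_v^1}\phi_v(\sqrt a\,b)\,\eta_v(b)\,W_v(\bt(a))\,db\,
\frac{da}a=\frac{Z_v(0)}{2k-1}.$$
\end{prop}

\begin{proof}
Since $\phi_v$ and $W_v$ have the same weight,
$Z_v(s)=\int_0^\infty\phi_v(\sqrt a)W_v(\bt(a))a^{s-1}da$. This gives the first
two claims. On the cone $\N x>0$ in $B_v$ define
$$\Psi=e^{-2\pi\N}\phi_v,\qquad h(x)=2\int_0^\infty\Psi(\sqrt a\,x)a^{k-1}da.$$
Then $h(1)=Z_v(0)$, and the double integral is $\int_{B_v^1}h\eta_v\,db$.
Fubini's theorem applies because on $B_v^1$ the same integral of $|\Psi|$ is
$O((1+|w|^2)^{-k})$, which is square integrable. By \eqref{schur} it suffices
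to show that $h=h(1)\bar\eta_v$ on $B_v^1$.

Let $D$ be the Euler operator on $B_v$. The product rule turns \eqref{weight}
into $\Delta\Psi=-8\pi(D+2k+2)\Psi$. Hence
$$\Delta h(x)=-32\pi\int_0^\infty
\frac{d}{da}\Bigl(a^{k+1}\Psi(\sqrt a\,x)\Bigr)da=0.$$
Let $X_1,X_2,X_3$ be the left invariant vector fields given by $i$, $j_v$,
$ij_v$, and let $\Omega=-X_1^2-\varepsilon(X_2^2+X_3^2)$ be the Casimir
operator. In polar coordinates $\N\cdot\Delta=D(D+2)-\Omega$. As $h$ is
homogeneous of degree $-2k$, we get $\Omega h=4k(k-1)h$. This is also the
eigenvalue of $\Omega$ on $\pi_v^B$, and so on $\bar\eta_v$. Moreover $h$ and
$\bar\eta_v$ both transform by $\chi_v^{-1}$ under left and right translation
by $K_v^1$.

Thus $h_0=h-h(1)\bar\eta_v$ is an eigenfunction of $\Omega$ and $X_1$ on
$B_v^1$, is invariant under conjugation by $K_v^1$, and vanishes at $1$. It is
real analytic, being an eigenfunction of the elliptic operator $\sum X_i^2$.
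For $Y$ in the enveloping algebra, $Yh_0(1)$ does not change when $Y$ is
averaged over $K_v^1$. The average is a polynomial in $\Omega$ and $X_1$, so
$Yh_0(1)=0$. Since $B_v^1$ is connected, $h_0=0$.
\end{proof}

\subsection{Global case}

\begin{prop}\label{global}
The period
$I=\iint_{[T]^2}\theta_\varphi(t_1,t_2)\chi(t_1^{-1}t_2)\,dt_1dt_2$ equals
$$(2\pi)^{-d}|d_K/d_F|^{1/2}\mu(Nc^2)\,L_f(1/2,\pi\times\pi_\chi)
\prod_{v|\infty}Z_v(0).$$
\end{prop}

\begin{proof}
Put $t_1=tt_2$, where $t$ runs over a relatively compact set of representatives
for $[T]$ with $\N t_\infty=1$. Write $\nu=\N t$ and $g_t=\bd(\nu)$. Define $H$
on $GL_2(\BA)$ by $H(\bn(\beta)\diag(a,a')\kappa)=|a/a'|$ for $\kappa\in U$.

The function $\rho(g_t;t,1)\phi$ is a finite sum of tensors in
$S(\BA_K)\otimes S(\BA_Kj)$. Conjugation by $t_2$ is trivial on $\BA_K$, and
the theta series of $K$ are left $SL_2(F)$-invariant. So the Siegel--Weil
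formula, applied to the integral over $t_2$ with the height $g\mapsto H(gg_t)$,
gives $I=\frac12\vol[T]\,Z(0)$, where
\begin{gather*}
Z(s)=\int_{[T]}\chi(t)^{-1}\int_{[SL_2]}\mathcal E(s,gg_t,t)\,
\overline{\varphi(gg_t)}\,dg\,dt,\\
\mathcal E(s,g,t)=\sum_{\gamma\in P(F)\bs SL_2(F)}H(\gamma g)^s
\sum_{b\in K}\rho(\gamma g;t,1)\phi(b).
\end{gather*}
Since $\varphi$ decreases rapidly, $Z(s)$ is meromorphic, and holomorphic at $0$.

For $\Re s\gg0$, unfold the sum over $\gamma$ and write
$gg_t=\bn(\beta)g_t\bm(a)\kappa$. Here $\beta\in F\bs\BA$,
$a\in F^\times\bs\BA^\times$, $\kappa\in U$, and
$dg=|\nu||a|^{-2}d\beta\,d^\times a\,d\kappa$. The integral over $\beta$ kills
the term $b=0$. In the other terms it replaces $\varphi$ by
$W(\bt(\N b)g_t\bm(a)\kappa)$. With $z=abt^{-1}$ we have
\begin{gather*}
\rho(g_t\bm(a)\kappa;t,1)\phi(b)=|\nu|^{-1}|a|^2\rho(\kappa)\phi(z),\qquad
\chi(t)^{-1}=\chi(z),\\
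W(\bt(\N b)g_t\bm(a)\kappa)=W(\bt(\N z)\kappa),\qquad H(gg_t)=|\N z|.
\end{gather*}
The sum over $b\in K^\times$ and the integrals over $a$ and $t$ combine into
one integral over $z\in\BA_K^\times$. Hence $Z(s)=\prod_vZ_v(s)$. By
Proposition~\ref{finite} and analytic continuation,
$$Z(0)=\mu(Nc^2)\frac{L_f(1/2,\pi\times\pi_\chi)}{L_f(1,\omega)}
\prod_{v|\infty}Z_v(0).$$
Now use \eqref{volT}.
\end{proof}

\section{Theta correspondence and main formula}

\subsection{The two theta lifts}
The newform is fixed by $\bd(\widehat\CO_F^\times)$. So Shimizu's theorem and
\eqref{equiv} give a constant $A$ with
\begin{equation}\label{A}
\theta_\varphi(x,y)=A\,\varphi^B(x)\overline{\varphi^B(y)}.
\end{equation}
To find $A$ we lift back. For $g\in GL_2(\BA)$ with $\det g=\N\sigma$,
$\sigma\in B_\BA^\times$, put
$$\vartheta(g)=\int_{[PB^\times]}\int_{[B^1]}\theta(g;x\sigma y,y)\,
\overline{\varphi^B(x\sigma y)}\,\varphi^B(y)\,dx\,dy.$$
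The condition on $g$ is that $\det g$ be positive on $\Sigma_1$. Every element
of $F^\times$ that is positive on $\Sigma_1$ is a norm from $B^\times$, so
$\vartheta$ extends uniquely to a function on $[PGL_2]$.

Both $[PGL_2]$ and $[PB^\times]$ map onto the compact group
$F^\times\BA^{\times2}\bs\BA^\times$, which we give volume $1$. With our
measures, integrating over them amounts to integrating over translates of
$[SL_2]$, respectively $[B^1]$, and then over this group. Fubini's theorem
therefore gives, for every cusp form $\varphi'$,
\begin{equation}\label{adjoint}
(\vartheta,\varphi')=\iint_{[PB^\times]^2}\theta_{\varphi'}(x,y)\,
\overline{\varphi^B(x)}\,\varphi^B(y)\,dx\,dy.
\end{equation}
In particular $A=(\vartheta,\varphi)$.

\begin{prop}\label{back}
Let $\widehat R^1=\widehat R^\times\cap B^1_{\BA_f}$. Then
$\vartheta=\lambda\varphi^*$, where
$$\lambda=\mu(\widehat R^1)\prod_{v|\infty}
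\frac{(4\pi)^{2k_v-1}}{4\,(2k_v-1)!}\,Z_v(0).$$
\end{prop}

\begin{proof}
The constant term of $\vartheta$ comes from the $b\in B$ of norm $0$. The term
$b=0$ vanishes, because $\pi^B$ is orthogonal to the functions of the norm.
Other such $b$ exist only if $B=M_2(F)$. Their stabilizers in $B^1$ are
unipotent radicals, so their orbits contribute $0$ by cuspidality of
$\varphi^B$. Thus $\vartheta$ is cuspidal, and it is square integrable since it
has uniform moderate growth. By \eqref{adjoint} and Shimizu's theorem, it is
orthogonal to every cuspidal $\pi'\ne\pi$.

By Section~\ref{vectors}, $\vartheta$ has weight $(2k_v)$ and is fixed by
$U_0(Nc^2)\cap SL_2(\BA_f)$. It is also fixed by $\bd(\widehat\CO_F^\times)$,
by \eqref{equiv} and because $\N\widehat R^\times=\widehat\CO_F^\times$. So
$\vartheta$ lies in $\pi$, in the span of the $\varphi_a$.

The Whittaker function of $\vartheta$ comes from the elements of norm $1$,
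and the sum over them unfolds the integral over $[B^1]$. We have
$\rho(\bt(a);x,y)\phi(1)=|a|\phi(ax^{-1}y)$. Substituting $b=ax^{-1}y$ and
integrating over $y$, we get, for $a\in\N B_\BA^\times$,
\begin{equation}\label{whit}
W_\vartheta(\bt(a))=|a|\int_{b\in B_\BA^\times,\ \N b=a}
\phi(b)\,(\pi^B(b)\varphi^B,\varphi^B)\,db,
\end{equation}
where $db$ is the translate of the measure on $B^1_\BA$.

For $v|c$ the function $\phi_v$ is supported on $R_v^\times$. So in the
Kirillov model of $\bigotimes_{v|c}\pi_v$, the form $\vartheta$ is supported on
$\prod_{v|c}\CO_v^\times$. Each $\varphi_a$ with $a\ne1$ vanishes on this set.
The invariant inner product on the Kirillov model is a multiple of the $L^2$
product \cite{JL}. Hence $\vartheta$ is orthogonal to these $\varphi_a$, which
means that $\vartheta=\lambda\varphi^*$ for some $\lambda$.

Now take $a\in F_\infty^\times$ totally positive in \eqref{whit}. The finite
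places contribute $\mu(\widehat R^1)$, and \eqref{quasi} gives
$$\lambda\prod_{v|\infty}W_v(\bt(a_v))=\mu(\widehat R^1)\prod_{v|\infty}
a_v\int_{B_v^1}\phi_v(\sqrt{a_v}\,b)\eta_v(b)\,db.$$
Integrate against $\prod_vW_v(\bt(a_v))a_v^{-2}da_v$. On the left, each place
gives $4(2k_v-2)!\,(4\pi)^{1-2k_v}$. On the right it gives $Z_v(0)/(2k_v-1)$,
by Proposition~\ref{arch}.
\end{proof}

\subsection{Main formula}

\begin{thm}\label{main}
With the measures of Section~\ref{notations},
$$L(1/2,\pi\times\pi_\chi)=C_KMM'\,\frac{\mu(\widehat R^1)}{\mu(Nc^2)}\,
\frac{(\varphi^*,\varphi^*)}{(\varphi^B,\varphi^B)}
\left|\int_{[T]}\varphi^B(t)\chi(t)^{-1}dt\right|^2,$$
where $C_K=(\pi/4)^d|d_F/d_K|^{1/2}$ and
\begin{align*}
M&=\prod_{v|\infty}2^{k_v+r_v+1}\prod_{v\in\Sigma_1}G_2(k_v-r_v)
\prod_{v\in\Sigma_2}G_2(r_v-k_v+1),\\
M'&=\prod_{v|\infty}2(4\pi)^{k_v-r_v-1}\frac{(k_v+r_v-1)!}{(2k_v-1)!}.
\end{align*}
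\end{thm}

\begin{proof}
By Proposition~\ref{back} and \eqref{quasi},
$A=(\vartheta,\varphi)=\lambda(\varphi^*,\varphi^*)$. So \eqref{A} gives
$$I=\lambda\,(\varphi^*,\varphi^*)
\left|\int_{[T]}\varphi^B\chi^{-1}dt\right|^2.$$
Compare this with Proposition~\ref{global}. The nonzero numbers $Z_v(0)$
cancel, leaving
\begin{multline*}
L_f(1/2,\pi\times\pi_\chi)=C_K\prod_{v|\infty}
\frac{2(4\pi)^{2k_v-1}}{(2k_v-1)!}\\
\times\frac{\mu(\widehat R^1)}{\mu(Nc^2)}\,(\varphi^*,\varphi^*)
\left|\int_{[T]}\varphi^B\chi^{-1}dt\right|^2.
\end{multline*}
The factor of $L(1/2,\pi\times\pi_\chi)$ at a real place is
$G_2(k_v+r_v)G_2(k_v-r_v)$ on $\Sigma_1$, and $G_2(k_v+r_v)G_2(r_v-k_v+1)$ on
$\Sigma_2$. Multiply by these factors and use
$$2(4\pi)^{2k-1}G_2(k+r)=2^{k+r+1}\cdot2(4\pi)^{k-r-1}(k+r-1)!.\qedhere$$
\end{proof}

\begin{remark}\label{compare}
We compare this with \cite[Theorem 2]{Xue}, which uses the complex conjugate of
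our $\varphi^*$.

(a) The displayed assumption of \cite{Xue} does not mention $c$, but its
definitions require $c$ to be prime to $Nd_{K/F}$. The construction of
$\varphi^*$ there takes $\pi_v$ unramified for $v|c$. At an odd place dividing
both $c$ and $d_{K/F}$, the definition of $\varphi^B$ would need a character of
$GL_2(\CO_v)$ extending $\chi_v|_{\CO_{K,v}^\times}$, and there is none.

(b) For the Haar measure $C_K^{1/2}dt$, which does not depend on $\pi$ or
$\chi$, Theorem~\ref{main} is the formula exactly as printed in \cite{Xue}.
That paper normalizes the measure on the torus both by unit local volumes and by
the total volume $2L_f(1,\omega)$. By \eqref{volT} the two differ by
$(2\pi)^d|d_F/d_K|^{1/2}$. This accounts for $C_K$ up to the archimedean
constant $8^{-d}$.

(c) As a check on $C_K$, take $F=\BQ$, $k=1$, $r=0$, $c=1$ and $N$ an inert
prime. Let $f$ be the normalized classical newform, let $x_i$ be the ideal
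classes of $B$, with unit groups of order $2w_i$, and let
$2u=|\CO_K^\times|$. Then
$$\frac{(\varphi,\varphi)}{\mu(N)}=2\int_{X_0(N)}|f|^2dx\,dy,\qquad
\frac{(\varphi^B,\varphi^B)}{\mu(\widehat R^1)}
=\sum_i\frac{|\varphi^B(x_i)|^2}{2w_i},$$
and the period is $u^{-1}$ times the sum over the class group of $K$. The
theorem becomes Gross's formula \cite{Gross}, with its constant
$8\pi^2/(u^2\sqrt{|d_K|})$.
\end{remark}

\end{document}
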